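\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assA}{Assumption A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\probc}{\stackrel{\mathrm{P}}{\longrightarrow}}

\begin{document}

\title[Arbitrary post-change dynamics]{Change points in preferential attachment:\\
arbitrary post-change dynamics, sharp tail criteria and optimal localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study preferential attachment trees whose attachment function switches from $f$ to $g$. Earlier work requires $g$ to be affine, or to grow at most linearly and satisfy a Malthusian condition, and finds that the switch leaves the degree exponent unchanged. Here $g$ is an arbitrary positive function. Under the standard assumption on $f$, we prove that the degree distribution always converges, possibly with condensation. For affine $f$ we give necessary and sufficient conditions on $g$ for the order of the tail, the order of the maximal degree, and the degree exponent to survive. The exponent does change when $g(k)$ grows like $k\log k$. Slightly faster growth produces a condensate shared by infinitely many hubs. We then construct one estimator, using neither $f$ nor $g$, that locates the change to within $O_P(1)$ steps whenever $f$ grows at most linearly and $g$ is not a multiple of $f$. This rate is optimal, and no such guarantee is possible if $f(k)/k\to\infty$.
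\end{abstract}
\maketitle

\section{Introduction}

In a self-reinforcing network the early dynamics decide which vertices become hubs, and later changes in the dynamics may be unable to undo this. Bhamidi, Jin and Nobel \cite{BJN} made the point precise for a tree on $n$ vertices grown by one affine attachment rule up to size $\gamma n$ and by another afterwards. They proved that the degree distribution converges to a new limit whose tail has the same order as without a change, and that the maximal degrees also keep their order. They further estimated the time of the change with an error of $O_P(\sqrt n\log n)$ steps. Banerjee, Bhamidi and Carmichael \cite{BBC} extended the structural results, and obtained a consistent estimator, for pairs of rules that grow at most linearly and satisfy a Malthusian condition.

We ask how much of this depends on the rule used after the change. Our aims are the following.
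\begin{enumerate}[\upshape (a)]
\item To find the limiting degree distribution with no hypothesis on the post-change rule, and to characterize the rules for which each conclusion of \cite{BJN} about large degrees remains true.
\item To locate the change point with bounded error when both rules are unknown and the post-change rule is again unrestricted.
\end{enumerate}

\subsection{Organization of the paper}
The model and the limit objects are defined in Sections \ref{sec:model} and \ref{sec:not}. The results are stated in Section \ref{sec:res} and compared with earlier work in Section \ref{sec:disc}. Section \ref{sec:proofs} proves the structural theorems, apart from the description of the condensate, which occupies Section \ref{sec:cond}. Section \ref{sec:est} treats estimation.

\subsection{Model formulation}\label{sec:model}
Fix $f,g:\{0,1,\dots\}\to(0,\infty)$ and integers $1\le\tau\le n$. By the \emph{degree} of a vertex we mean its number of children. The tree $\cT_1$ consists of the root $1$. Write $d_v(m)$ for the degree of $v$ in $\cT_m$, with $d_v(m)=0$ for $v>m$. To form $\cT_{m+1}$, attach vertex $m+1$ to a vertex $v\le m$ chosen with probability proportional to
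\[
f(d_v(m))\quad\text{if } m<\tau,\qquad\qquad g(d_v(m))\quad\text{if } m\ge\tau .
\]
Let $\pr_\tau$ denote the law of $(\cT_m)_{m\le n}$. Let $N_k(m)$ be the number of vertices of degree $k$ in $\cT_m$, and let $M_n(1)\ge M_n(2)\ge\cdots$ be the ordered degrees of $\cT_n$. The model of \cite{BJN} is $f(k)=k+1+\alpha$, $g(k)=k+1+\beta$, $\tau=\lfloor\gamma n\rfloor$.

The structural results use the following standard assumption, \emph{on $f$ only}.

\begin{assA}
We have $f(k)=O(k)$, and $\rho(\theta):=\sum_{k\ge1}\prod_{i<k}\frac{f(i)}{f(i)+\theta}$ satisfies $1<\rho(\theta_0)<\infty$ for some $\theta_0>0$.
\end{assA}

Let $\lambda>\theta_0$ solve $\rho(\lambda)=1$, and let $D$ be a random variable with
\[
\bar p_k:=\pr(D\ge k)=\prod_{i<k}\frac{f(i)}{f(i)+\lambda},\qquad p_k:=\pr(D=k)>0 .
\]
Then $\E D=1$. Rudas, T\'oth and Valk\'o \cite{RTV} proved that without a change point
\begin{equation}\label{eq:rtv}
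N_k(m)/m\to p_k\quad\text{a.s., for each }k\ge0 .
\end{equation}

We call $f$ \emph{affine} if $f(k)=k+1+\alpha$ with $\alpha>-1$, and then put $\kappa=2+\alpha>1$. In this case Assumption A holds, $\lambda=\kappa$, and $k^\kappa\bar p_k$ has a positive finite limit. By S\'enizergues \cite{Sen}, there are a.s.\ positive random variables $\zeta_v$ such that, without a change point,
\begin{equation}\label{eq:zeta}
m^{-1/\kappa}(d_v(m))_{v\ge1}\to(\zeta_v)_{v\ge1}\quad\text{a.s.\ in $\ell^q$, for every }q>\kappa .
\end{equation}
For all $n$ we take the pre-change trees from one infinite sequence grown with $f$. Convergence in probability to a random limit refers to this coupling.

\subsection{Preliminary notation}\label{sec:not}
Let $E_0,E_1,\dots$ be independent rate one exponential variables, independent of $D$, and set
\[
H_{j,k}=\sum_{j\le i<k}\frac{E_i}{g(i)},\qquad \xi_j(t)=\sup\{k\ge j:H_{j,k}\le t\}.
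\]
Thus $\xi_j$ is the pure birth process with rates $g$ started at $j$, and it may explode. It is nondecreasing in $j$, in $t$ and in $g$. Define
\[
\mu(t)=\E\xi_0(t),\qquad \nu(t)=\E[\xi_D(t)-D],\qquad t_*=\sup\{t\ge0:\nu(t)<\infty\}\in[0,\infty].
\]
We also regard $\mu$ and $\nu$ as the intensity measures of the jump times. Put
\[
B=\sum_{r\ge0}\nu*\mu^{*r},\qquad\text{so that}\qquad B=\nu+B*\mu ,
\]
and write $B(t)=B[0,t]$. These three measures are absolutely continuous.

If $t<t_*$, then $\mu(t)\le\nu(t)/p_0<\infty$, so $\int_0^te^{-\theta s}\mu(ds)<1$ for large $\theta$. Hence $R(t):=\sum_{r\ge0}\mu^{*r}[0,t]$ is finite, and $B(t)\le\nu(t)R(t)$. It follows that $B$ is finite, continuous and strictly increasing on $[0,t_*)$.

For $\gamma\in(0,1)$ define
\[
a=\sup\{t\in[0,t_*):\gamma(1+B(t))\le1\},\qquad \chi=1-\gamma(1+B(a))\in[0,1-\gamma],
\]
with $a=0$ if $t_*=0$. Since $\nu(t)\to\infty$ as $t\to\infty$, we have $a<\infty$. Note that $a<t_*$ implies $\chi=0$, and that $\chi=0$ implies $a>0$. The limiting degree $D_*$ is the following mixture.
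\begin{enumerate}[\upshape (a)]
\item With probability $\gamma$, $D_*=\xi_D(a)$.
\item With probability $\gamma B(a)$, $D_*=\xi_0(a-S)$, where $S$ is independent of $\xi_0$ and has law $B(ds)/B(a)$ on $[0,a]$.
\item With probability $\chi$, $D_*=0$.
\end{enumerate}
For $g(k)=k+1+\beta$ we have $B(t)=e^{(2+\beta)t}-1$ and $\chi=0$. If $f$ is also affine, $1+D_*$ is the limit found in \cite{BJN}.

\section{Results}\label{sec:res}

\subsection{Asymptotics for the degrees}
In this subsection $\tau=\lfloor\gamma n\rfloor$, with $\gamma\in(0,1)$ fixed.

\begin{thm}\label{thm:lln}
Let $f$ satisfy Assumption A and let $g$ be any positive function. Then
\[
N_k(n)/n\probc\pr(D_*=k)\qquad\text{for every }k\ge0,
\]
and $\E D_*=1-\chi$. Moreover, $D_*$ has the same law as $D$ if and only if $g$ is a constant multiple of $f$.
\end{thm}

\begin{rem}
The average degree in $\cT_n$ tends to one. So $\chi$ is the fraction of edges that \emph{condense} on vertices of diverging degree. It is positive exactly when $\gamma<1/(1+B(t_*))$.
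\end{rem}

The next theorem determines the range of validity of the conclusions of \cite[Theorems 2.1 and 2.2]{BJN}. No monotonicity or regularity of $g$ is assumed.

\begin{thm}\label{thm:iff}
Let $f$ be affine and let $g$ be any positive function.
\begin{enumerate}[\upshape (a)]
\item The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item For some integer $L\ge2$, $\ \liminf_{k\to\infty}\sum_{k\le i<Lk}1/g(i)>0$.
\item $\chi=0$, and $k^\kappa\,\pr(D_*\ge k)$ is bounded away from $0$ and $\infty$ for $k\ge1$.
\item The sequence $M_n(1)/n^{1/\kappa}$ is tight.
\end{enumerate}
\item We have $\chi=0$ and $\pr(D_*\ge k)=k^{-\kappa+o(1)}$ if and only if
\begin{equation}\label{eq:crit}
\liminf_{k\to\infty}\frac1{\log k}\sum_{k^u\le i<k}\log\Big(1+\frac{x\log k}{g(i)}\Big)\ge\kappa(1-u)
\quad\text{for all }x>0,\ u\in(0,1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Neither criterion involves $\gamma$. If $\liminf g(k)/\log k>0$, the ratios $x\log k/g(i)$ in \eqref{eq:crit} are bounded, so each logarithm is comparable to its ratio. As $x$ is arbitrary, \eqref{eq:crit} then says simply that
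\[
\sum_{k^u\le i<k}\frac1{g(i)}\to\infty\qquad\text{for every }u\in(0,1).
\]
Applying this to $\max\{g(k),k\}$ shows that every $g(k)=o(k\log k)$ satisfies \eqref{eq:crit}. For example, $g(k)\sim k\sqrt{\log k}$ preserves the exponent but violates all three statements in (a).
\end{rem}

For regular $g$ we obtain precise asymptotics.

\begin{thm}\label{thm:reg}
Let $f$ be affine.
\begin{enumerate}[\upshape (a)]
\item If $g(k)/k\to c\in[0,\infty)$, then $\pr(D_*\ge k)\sim\gamma e^{c\kappa a}\,\bar p_k$, and
\[
n^{-1/\kappa}(d_v(n))_{v\ge1}\probc\gamma^{1/\kappa}e^{ca}(\zeta_v)_{v\ge1}\quad\text{in $\ell^q$, for every }q>\kappa .
\]
\item If $g(k)\sim ck\log k$ with $c>0$, then $t_*=c^{-1}\log\kappa$ and $\pr(D_*\ge k)=k^{-\kappa e^{-ca}+o(1)}$. As $\gamma$ varies, every exponent in $(1,\kappa)$ occurs with $\chi=0$.
\item If $g(k)/(k\log k)\to\infty$, then $\chi=1-\gamma$ and $\pr(D_*=k)=\gamma p_k+(1-\gamma)\ind\{k=0\}$.
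\end{enumerate}
\end{thm}

\begin{rem}
Part (a) proves the conjecture stated after Theorem 2.2 of \cite{BJN}. In that model the ordered degrees, divided by $n^{1/(2+\alpha)}$, converge to the ordered $\zeta_v$ multiplied by $\gamma^{1/(2+\alpha)-1/(2+\beta)}$. (The 2015 preprint of \cite{BJN} prints the exponent $(1+\alpha)/(2+\alpha)$ in the statement, and uses the correct exponent $1/(2+\alpha)$ in the proof.)
\end{rem}

Just above $k\log k$, every fixed vertex receives a positive share of the condensate. The shares are determined by the evolution before the change.

\begin{thm}\label{thm:cond}
Let $f$ be affine, let $g(k)\sim ck(\log k)^b$ with $c>0$ and $b>1$, and put $\vartheta=\kappa^b$. Then
\[
\sup_{v\ge1}\bigg|\frac{d_v(n)}n-(1-\gamma)\frac{\zeta_v^{\vartheta}}{\sum_{w\ge1}\zeta_w^{\vartheta}}\bigg|\probc0 .
\]
\end{thm}

\subsection{Change point detection}
Now $\tau$ need not be proportional to $n$. As in \cite{BJN,BBC}, the evolution of the tree is observed. Let $X_m$ be the degree in $\cT_m$ of the parent of vertex $m+1$. It can be read off from the degree counts at times $m$ and $m+1$.

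Fix integers $\omega=\omega_n\le n$ tending to infinity, as slowly as desired, and put $J=\lfloor\log\omega\rfloor$. For $k\ge1$ let
\[
U^k_m=\frac{N_0(m)}m\ind\{X_m=k\},\qquad W^k_m=U_m^k+\frac{N_k(m)}m\ind\{X_m=0\}.
\]
Call $k$ \emph{usable} if $\sum_{m<\omega}W^k_m\ge\omega^{3/4}$, and in that case set $\hat\pi_k=\sum_{m<\omega}U^k_m\big/\sum_{m<\omega}W^k_m$. For $1\le i,j\le J$, a usable $k\le j$ and a choice of sign, define the scores
\begin{equation}\label{eq:score}
Y_m=Y_m^{i,j,k,\pm}=\pm\big(U^k_m-\hat\pi_kW^k_m\big)+\frac1j\Big(\ind\{X_m=0\}-\frac1i\Big),\qquad \omega\le m<n.
\end{equation}
An integer $s\in[\omega,n]$ is a \emph{peak} of these scores if
\[
\sum_{s\le m<t}Y_m\le0\qquad\text{for all integers } t\in[s,\min\{s+\sqrt s,n\}].
\]
Let $\sigma_{i,j}$ be the smallest peak over all usable $k\le j$ and both signs, with $\sigma_{i,j}=n$ if there is no such $k$. The estimator is
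\begin{equation}\label{eq:hat}
\hat\tau_n=\max_{i\le J}\,\min_{j\le J}\,\big(\sigma_{i,j}+j^3-i^3\big).
\end{equation}

\begin{thm}\label{thm:est}
Suppose that $f(k)=O(k)$, and let $g$ be any positive function that is not a constant multiple of $f$. Then
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\max_{\omega_n\le\tau\le n}\pr_\tau(|\hat\tau_n-\tau|>r)=0 .
\]
In particular, if $\omega_n=o(n)$ and $\tau=\lfloor\gamma n\rfloor$, then $|\hat\tau_n/n-\gamma|=O_P(1/n)$ for every $\gamma\in(0,1)$.
\end{thm}

\begin{rem}
No Malthusian condition is needed here, even on $f$. Some lower cutoff on $\tau$ is unavoidable, since $(f,g,\tau=1)$ and $(g,f,\tau=n)$ give the same process.
\end{rem}

The rate cannot be improved, and the growth condition on $f$ cannot be dropped.

\begin{thm}\label{thm:low}
Let $\tilde\tau_n$ be any estimator based on $(\cT_m)_{m\le n}$. It may depend on $f$ and $g$.
\begin{enumerate}[\upshape (a)]
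\item If $f(k)=O(k)$ and $g(k)=O(k)$, there is $\eta=\eta(f,g)>0$ such that, for all integers $r\ge0$ and $1\le s\le n-2r-1$,
\[
\max_{\tau\in\{s,s+2r+1\}}\pr_\tau(|\tilde\tau_n-\tau|>r)\ge\tfrac12\eta^{2r+1}.
\]
\item Suppose $f(k)/k\to\infty$, and let $g$ agree with $f$ except that $g(0)=f(0)/2$. Then for every $r$,
\[
\limsup_{n\to\infty}\max_{n/3\le\tau\le2n/3}\pr_\tau(|\tilde\tau_n-\tau|>r)\ge\tfrac12 .
\]
\end{enumerate}
\end{thm}

Thus, if $f(k)/k$ has a limit in $[0,\infty]$, every change away from $f$ can be localized with bounded error if and only if that limit is finite.

\section{Discussion}\label{sec:disc}

\subsection{Structure after a change point}
The closest earlier work is \cite{BBC}. It imposes Assumption A on both $f$ and $g$, proves convergence of the degree distribution, and shows that within this class the limit differs from the pre-change one but inherits its power law exponent. Theorem \ref{thm:lln} removes all hypotheses on $g$. Theorems \ref{thm:iff} and \ref{thm:reg} show that inheritance of the exponent is not universal, and say exactly when it holds.

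\subsection{Superlinear attachment}
Without a change point, the rule $(k+1)^p$ with $p>1$ leads to a single dominant vertex; see Oliveira and Spencer \cite{OS} and Sethuraman and Venkataramani \cite{SV}. More general explosive trees are studied in \cite{IL}, and urns with feedback $k(\log k)^b$ in \cite{GG}. In Theorem \ref{thm:cond} the superlinear rule starts from a macroscopic tree with a power law tail, and the tree reaches size $n$ before any hub has pulled away from the others.

\subsection{Change point detection}
For affine rules, \cite{BJN} obtains the rate $\log n/\sqrt n$ for $\gamma$, and Cirkovic, Wang and Zhang \cite{CWZ} develop a likelihood ratio test and a consistent estimator. Kaddouri, Naulet and Gassiat \cite{KNG} localize $\tau$ to within $O(\log^3n)$ for known affine rules, and suggest that constant error should be possible. For non-affine rules, \cite{BBC} proves consistency, relying on further regularity such as convergence of $f(k)/k$. To our knowledge, Theorem \ref{thm:est} is the first optimal rate in the nonparametric setting.

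Observing the evolution is essential. With only the final unlabelled network, the setting of Bet, Bogerd, Castro and van der Hofstad \cite{BBCH}, Du, Gong and Xu \cite{DGX} showed that an error of $o(\sqrt n)$ is impossible.

\subsection{Proof techniques}
Like \cite{BJN,BBC}, we use the continuous time embedding of Athreya and Karlin \cite{AK}. What permits an arbitrary $g$ is Lemma \ref{lem:dom}. It bounds the whole tail of the pre-change degree counts by a multiple of its limit, so that rare hubs cannot make the system blow up before time $t_*$.

The estimator combines familiar devices: weights of Mantel--Haenszel type \cite{MH}, cumulative sums as in Page \cite{Page}, and adaptation in the spirit of Lepski \cite{Lep}. The first term of \eqref{eq:score} reacts to a change in the relative weights of degrees $0$ and $k$. The second reacts when low degrees stop being chosen at all, which a fast growing $g$ can cause immediately.

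\subsection{Limitations}
We treat trees with one change point. We do not claim that Assumption A is necessary in Theorem \ref{thm:lln}. Theorems \ref{thm:est} and \ref{thm:low} leave open the case in which $f(k)/k$ is unbounded without tending to infinity. The penalties in \eqref{eq:hat} were chosen to keep the proof short and are not tuned for finite samples.

\section{Proofs}\label{sec:proofs}

In this section and the next, $\tau=\lfloor\gamma n\rfloor$ and $d_v:=d_v(\tau)$, so that $d_v=0$ for $v>\tau$. The constant $C$ may change from line to line, and whp means with probability tending to one.

\subsection{Preliminaries}
Give each vertex $v$ its own copy of $(E_i)_{i\ge0}$, independent of everything else. Write $H^v_{j,k}$ for the corresponding sums and $\xi^v$ for the corresponding birth process started at $d_v$. Start from $\cT_\tau$ at time $0$. A vertex $v\le\tau$ has degree $\xi^v(t)$ at time $t$. Each jump creates a child, and a new vertex $v$ born at time $s$ has degree $\xi^v(t-s)$ at time $t$.

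Let $\Upsilon_n$ be the birth time of vertex $n$. By lack of memory, the tree at time $\Upsilon_n$ has the law of $\cT_n$, and we identify the two. In particular $d_v(n)\le\xi^v(\Upsilon_n)$, with equality for $v\le\tau$.

\begin{lem}\label{lem:dom}
Under Assumption A, for every $\eps>0$ there are a constant $C$ and an event $\cE$, determined by the sequence grown with $f$, such that $\pr(\cE)\ge1-\eps$ and
\[
\E\Big[\ind_{\cE}\sum_{v\le\tau}h(d_v)\Big]\le C\tau\,\E h(D)
\]
for all $\tau$ and all nondecreasing $h\ge0$.
\end{lem}

\begin{proof}
Embed the sequence grown with $f$ in a branching process in which each individual gives birth at ages $s_1<s_2<\cdots$, the gaps being independent exponentials with rates $f(0),f(1),\dots$. Then $\E e^{-\lambda s_k}=\bar p_k$. Let $Z(t)$ be the population size, and put $\Xi=\sum_{k\ge1}e^{-\lambda s_k}$, so that $\E\Xi=1$.

We use the following results of Nerman \cite{Ner} and Doney \cite{Don}, which apply because reproduction is nonlattice and $\rho(\theta_0)<\infty$ with $\theta_0<\lambda$. The function $e^{-\lambda t}\E Z(t)$ is bounded, and $e^{-\lambda t}Z(t)$ converges a.s. If $\E[\Xi\log(1+\Xi)]<\infty$, the limit is a.s.\ positive on survival, which here is certain.

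To check this moment condition, apply Jensen's inequality under the probability measure $\bar p_k^{-1}e^{-\lambda s_k}d\pr$, under which $\Xi$ has mean at most $1/\bar p_k$. Summing over $k$ gives
\[
\E[\Xi\log(1+\Xi)]\le\sum_{k\ge1}\bar p_k\log(1+1/\bar p_k).
\]
The terms of the series $\rho(\theta_0)$ are decreasing and summable, hence $O(1/k)$. Since $f(i)=O(i)$,
\[
\bar p_k\le\frac Ck\prod_{i<k}\Big(1-\frac{\lambda-\theta_0}{f(i)+\lambda}\Big)\le Ck^{-1-\eta}
\]
for some $\eta>0$. So the sum is finite.

We may therefore choose $\delta\in(0,1)$ so that $\cE=\{\inf_te^{-\lambda t}Z(t)\ge\delta\}$ has probability at least $1-\eps$. On $\cE$, the tree $\cT_\tau$ is contained in the population at time $t=\lambda^{-1}\log(\tau/\delta)$. An individual's own reproduction is independent of its birth time. Hence the mean number of individuals with at least $k$ children at time $t$ is at most $C\,\E e^{\lambda(t-s_k)}=C\delta^{-1}\tau\bar p_k$, where $s_0=0$. This proves the claim for $h=\ind_{[k,\infty)}$. Every nondecreasing $h\ge0$ is a nonnegative combination of such functions.
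\end{proof}

\begin{lem}\label{lem:wlln}
Suppose that, given $\cT_\tau$, the variables $Z_v\ge0$, $v\le\tau$, are independent, and that the law of $Z_v$ depends only on $d_v$ (not on $n$) and has mean $y(d_v)\in[0,\infty]$. Assume either that $\E y(D)=\infty$, or that $y\le h$ for a nondecreasing $h$ with $\E h(D)<\infty$. Then $\tau^{-1}\sum_{v\le\tau}Z_v\probc\E y(D)$.
\end{lem}

\begin{proof}
For fixed $K$, the weak law of large numbers and \eqref{eq:rtv} give
\[
\tau^{-1}\sum_{v\le\tau:\,d_v\le K}Z_v\probc\E[y(D);D\le K].
\]
By truncation this holds also when the limit is infinite. Letting $K\to\infty$ settles the first case. In the second, Lemma \ref{lem:dom} applied to $h\ind_{(K,\infty)}$ bounds the mean on $\cE$ of the remaining terms, divided by $\tau$, by $C\,\E[h(D);D>K]$. This tends to zero as $K\to\infty$.
\end{proof}

For $\theta>0$, Markov's inequality gives
\begin{equation}\label{eq:cher}
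\pr(\xi_j(t)\ge k)=\pr(H_{j,k}\le t)\le e^{\theta t}\,\E e^{-\theta H_{j,k}}=e^{\theta t}\prod_{j\le i<k}\Big(1+\frac\theta{g(i)}\Big)^{-1}.
\end{equation}
Write $\phi_L(j)=\sum_{j\le i<Lj}1/g(i)$.

\begin{lem}\label{lem:grow}
Let $L\ge2$ be an integer, and suppose $\phi_L(j)\ge\eps>0$ for all $1\le j\le K$, where $K\le\infty$. For all $r,T>0$ there is $C$, depending only on $L,r,T$, such that for $j\ge0$ and $1\le k\le LK$,
\[
\pr(\xi_j(T\eps)\ge k)\le C\Big(\frac{j+1}k\Big)^r,\qquad \E\big[\min\{\xi_j(T\eps),LK\}^r\big]\le C(j+1)^r .
\]
\end{lem}

\begin{proof}
For the first bound we may assume $k>j$. The interval $[j+1,k)$ contains $\lfloor\log_L(k/(j+1))\rfloor$ disjoint blocks $[l,Ll)$, all with $l\le K$. Take $\theta=L^r/\eps$. Over each block, $\prod(1+\theta/g(i))\ge\theta\phi_L(l)\ge L^r$. So \eqref{eq:cher} gives the bound with $C=L^re^{TL^r}$. The second bound follows by summing the first, used with $r+1$ in place of $r$.
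\end{proof}

\subsection{Convergence of the degree distribution}
We prove Theorem \ref{thm:lln}. For $k\ge1$ put
\[
F_k(t)=\gamma\pr(\xi_D(t)\ge k)+\gamma\int_0^t\pr(\xi_0(t-s)\ge k)\,B(ds).
\]
This function is left continuous by monotone convergence, and $F_k(a)=\pr(D_*\ge k)$. Summing over $k$ and using $B=\nu+B*\mu$ gives $\E D_*=\gamma(1+B(a))=1-\chi$.

\medskip\noindent\emph{Step 1: fixed times.}
Let $t<t_*$ or $t=0$. The \emph{family} of $v\le\tau$ consists of $v$, its children born after time $0$, and their descendants. Given $\cT_\tau$, the families are independent. The mean size at time $t$ of a family with $d_v=j$ is at most $h(j)=1+R(t)\E\xi_j(t)$. This function is nondecreasing, and $\E h(D)<\infty$.

When $d_v$ is averaged over the law of $D$, the birth times in a family have intensity $B$. Lemma \ref{lem:wlln} therefore shows that at time $t$,
\begin{equation}\label{eq:fixed}
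\frac{\#\{\text{vertices}\}}n\probc\gamma(1+B(t)),\qquad
\frac{\#\{\text{vertices of degree}\ge k\}}n\probc F_k(t).
\end{equation}

\medskip\noindent\emph{Step 2: $\Upsilon_n\probc a$.}
Since $B$ is strictly increasing, \eqref{eq:fixed} gives $\Upsilon_n>t$ whp if $t<a$, and $\Upsilon_n\le t$ whp if $a<t<t_*$. If $t>t_*$, the first case of Lemma \ref{lem:wlln} gives $n^{-1}\sum_{v\le\tau}(\xi^v(t)-d_v)\probc\infty$. So again $\Upsilon_n\le t$ whp.

\medskip\noindent\emph{Step 3: the random time.}
Fix $\eps>0$ and let $t=\max\{a-\eps,0\}$. Whp $t\le\Upsilon_n\le t+2\eps$. Before time $\Upsilon_n$ there are fewer than $n$ vertices, so jumps from degree $k-1$ to degree $k$ occur at total rate at most $ng(k-1)$. The mean number of such jumps in $(t,\min\{t+2\eps,\Upsilon_n\}]$ is thus at most $2\eps ng(k-1)$. Combine this with \eqref{eq:fixed} and let $\eps\downarrow0$. We get $n^{-1}\sum_{j\ge k}N_j(n)\probc F_k(a)$ for every $k\ge1$, as required.

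\medskip\noindent\emph{Step 4: the limit detects the change.}
If $g$ is a multiple of $f$, the dynamics do not change, and $D_*$ has law $p=(p_k)$ by \eqref{eq:rtv}. Conversely, suppose that $D_*$ has law $p$. Then $\chi=0$, so $a>0$. With $P_t$ the transition kernel of the birth process,
\[
p=\gamma\,pP_a+\gamma\int_0^aP_{a-s}(0,\cdot)\,B(ds).
\]
Let $\bar B$ be the measure on $\mathbb R$ that agrees with $B$ on $[0,a)$ and satisfies $\bar B(I-a)=\gamma\bar B(I)$ for all Borel sets $I$. Iterating the last display gives
\begin{equation}\label{eq:past}
p=\int_{-\infty}^0P_{-s}(0,\cdot)\,\bar B(ds).
\end{equation}
By the Markov property, $\nu(I)=\int_{-\infty}^0\mu(I-s)\bar B(ds)$ for $I\subset[0,\infty)$. So the identity $B=\nu+B*\mu$ reads $\bar B=\bar B*\mu$ on $[0,a)$, and hence on $\mathbb R$.

Define $\theta>0$ by $e^{-\theta a}=\gamma$. The measure $e^{-\theta s}\bar B(ds)$ is $a$-periodic, so it defines a finite nonzero measure on the circle $\mathbb R/a\mathbb Z$. That measure is invariant under convolution with the image of $e^{-\theta s}\mu(ds)$ on the circle. Comparing masses shows that this image is a probability measure. It is absolutely continuous, so its Fourier coefficients at nonzero frequencies have modulus less than one. The invariant measure is therefore uniform, that is, $\bar B(ds)$ is a multiple of $e^{\theta s}ds$.

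Now \eqref{eq:past} says that $p$ is the law of $\xi_0$ at an independent exponential time of rate $\theta$. Hence $\bar p_k=\prod_{i<k}g(i)/(g(i)+\theta)$ for all $k$, which forces $g=(\theta/\lambda)f$. \qed

\subsection{The order of the tail and of the maximal degree}
From here to the end of Section \ref{sec:cond}, $f$ is affine. We first prove Theorem \ref{thm:iff}(a). Put $Q_t(k)=\pr(\xi_D(t)\ge k)$. Then $Q_t(k)\ge\bar p_k$ and $1+\nu(t)=\sum_{k\ge1}Q_t(k)$. Monotonicity and Markov's inequality give, for $k\ge1$ and $t>0$,
\begin{gather}
\gamma Q_a(k)\le\pr(D_*\ge k)\le\gamma Q_a(k)+(1-\gamma)\pr(\xi_0(a)\ge k)\le Q_a(k),\label{eq:sand}\\
Q_t(k)\ge\bar p_j\,\pr(H_{j,k}\le t)\ge\bar p_j\Big(1-\frac1t\sum_{j\le i<k}\frac1{g(i)}\Big).\label{eq:lowQ}
\end{gather}

\medskip\noindent\emph{(i) implies (ii) and (iii).}
Lemma \ref{lem:grow} applies with $K=\infty$. For each $t$ it yields
\[
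Q_t(k)\le C\,\E\min\{1,((D+1)/k)^{\kappa+1}\}\le Ck^{-\kappa}.
\]
Thus $t_*=\infty$ and $\chi=0$, and \eqref{eq:sand} gives (ii). A union bound and Lemma \ref{lem:dom} with $h(j)=\pr(\xi_j(a+1)\ge k)$ give
\[
\pr(M_n(1)\ge k,\ \Upsilon_n\le a+1,\ \cE)\le CnQ_{a+1}(k)+nh(0)\le Cnk^{-\kappa},
\]
which proves (iii).

\medskip\noindent\emph{(ii) implies (i).}
Since $\chi=0$, we have $a>0$. If (i) fails, then for every $L$ there are infinitely many $k$ with $\phi_L(k)\le a/2$. For these $k$, \eqref{eq:lowQ} gives $Q_a(Lk)\ge\bar p_k/2$. As $L$ is arbitrary, $k^\kappa Q_a(k)$ is unbounded. By \eqref{eq:sand} this contradicts (ii).

\medskip\noindent\emph{(iii) implies (i).}
Suppose that (iii) holds and (i) fails. Using \eqref{eq:zeta}, choose $A\ge1$ such that for all large $n$, with probability at least $0.9$,
\[
d_1\ge A^{-1}n^{1/\kappa}\qquad\text{and}\qquad M_n(1)<An^{1/\kappa}.
\]
Fix an integer $L>A^2+1$. Since $\phi_L>0$ and $\liminf\phi_L=0$, there is a sequence $K\to\infty$ along which $\eps:=\phi_L(K)=\min_{1\le j\le K}\phi_L(j)$ tends to zero. Take $n=\lceil(AK)^\kappa\rceil$.

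By Markov's inequality, $\pr(H^1_{K,LK}\le10\eps)\ge0.9$. So for large $K$, with probability at least $0.8$, we have $d_1\ge K$, $M_n(1)<LK$ and $H^1_{K,LK}\le10\eps$. These imply $\Upsilon_n\le10\eps$, and hence
\begin{equation}\label{eq:contra}
n-\tau\le\sum_{v\le n}\big(\min\{\xi^v(10\eps),LK\}-d_v\big)^+ .
\end{equation}
Given $\cT_\tau$, the $v$th term is nonzero with probability at most $10\eps g(d_v)$. By Lemma \ref{lem:grow} and Cauchy--Schwarz, its conditional mean is at most
\[
C(d_v+1)\min\{1,10\eps g(d_v)\}^{1/2},
\]
with $C$ independent of $K$. By \eqref{eq:rtv}, the identity $\E D=1$ and Scheff\'e's lemma, $\sum_j(j+1)|N_j(\tau)/\tau-p_j|\to0$ a.s. Since $\eps\to0$, dominated convergence shows that the right side of \eqref{eq:contra} has conditional mean $o(n)$ a.s. So the probability of \eqref{eq:contra} tends to zero, a contradiction. \qed

\subsection{The tail exponent}
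We prove Theorem \ref{thm:iff}(b). Assume \eqref{eq:crit} and fix $t>0$. Taking $\theta=x\log k$ in \eqref{eq:cher} and letting $x\downarrow0$ shows that
\[
\pr(H_{\lceil k^u\rceil,k}\le t)\le k^{-\kappa(1-u)+o(1)}\qquad\text{for each }u\in(0,1).
\]
For a fixed integer $N\ge2$, splitting according to the value of $D+1$ gives
\begin{align*}
Q_t(k)&\le\pr(D+1\ge k^{1-1/N})+\sum_{l=1}^{N-1}\pr(D+1\ge k^{(l-1)/N})\,\pr(H_{\lceil k^{l/N}\rceil,k}\le t)\\
&\le k^{-\kappa+\kappa/N+o(1)}.
\end{align*}
As $N$ is arbitrary, $Q_t(k)=k^{-\kappa+o(1)}$ for every $t$. Thus $t_*=\infty$ and $\chi=0$, and \eqref{eq:sand} gives the tail of $D_*$.

Conversely, suppose that $\chi=0$ and $\pr(D_*\ge k)=k^{-\kappa+o(1)}$. Then $a>0$ and $Q_a(k)=k^{-\kappa+o(1)}$. Fix $x$ and $u$. Choose $N$ so large that $\eta=(1-u)/N$ satisfies $\kappa\eta<xa$, and put $k_l=\lceil k^{u+l\eta}\rceil$ for $0\le l\le N$. With $\theta=x\log k$, the first inequality in \eqref{eq:lowQ} gives
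\[
\E e^{-\theta H_{k_l,k_{l+1}}}\le\pr(H_{k_l,k_{l+1}}\le a)+e^{-\theta a}\le\frac{Q_a(k_{l+1})}{\bar p_{k_l}}+k^{-xa}= k^{-\kappa\eta+o(1)}.
\]
Multiplying over $0\le l<N$ yields $\prod_{k^u\le i<k}(1+\theta/g(i))^{-1}\le k^{-\kappa(1-u)+o(1)}$, which is \eqref{eq:crit}. \qed

\subsection{Regular attachment functions}
We prove Theorem \ref{thm:reg}.

\medskip\noindent\emph{Part (a).}
Lemma \ref{lem:grow} applies with $K=\infty$. If $c>0$ and $y>1$, then $H_{j,\lceil yj\rceil}$ has mean tending to $c^{-1}\log y$ and variance $O(1/j)$. So for every $t$,
\begin{equation}\label{eq:flow}
\xi_j(t)/j\probc e^{ct}\qquad\text{as }j\to\infty .
\end{equation}
For $c=0$ the same follows by comparison with the rates $g(i)+\delta i$, $\delta\downarrow0$.

Put $y=e^{-ca}$ and fix $\delta\in(0,y/2)$. By \eqref{eq:flow}, monotonicity in $j$ and Lemma \ref{lem:grow},
\begin{align*}
Q_a(k)&\ge(1-o(1))\,\pr(D\ge(y+\delta)k),\\
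Q_a(k)&\le\pr(D\ge(y-\delta)k)+o(1)\,\pr(D\ge\delta k)+C\,\E\big[((D+1)/k)^{\kappa+1};D<\delta k\big].
\end{align*}
The last term is at most $C\delta k^{-\kappa}$ for large $k$. Letting $\delta\downarrow0$ gives $Q_a(k)\sim y^{-\kappa}\bar p_k$. Since $\pr(\xi_0(a)\ge k)=O(k^{-\kappa-1})$, the tail formula follows from \eqref{eq:sand}.

For fixed $v$, the limits \eqref{eq:zeta}, \eqref{eq:flow} and $\Upsilon_n\probc a$ give $n^{-1/\kappa}d_v(n)\probc\gamma^{1/\kappa}e^{ca}\zeta_v$. Moreover, whp $d_v(n)\le\xi^v(a+1)$ for all $v$, and
\[
n^{-q/\kappa}\,\E\Big[\sum_{V<v\le n}\xi^v(a+1)^q\,\Big|\,\cT_\tau\Big]\le Cn^{-q/\kappa}\sum_{V<v\le n}(d_v+1)^q .
\]
For $q>\kappa$, the upper limit of the right side is a.s.\ at most $C\sum_{v>V}\zeta_v^q$. This vanishes as $V\to\infty$, which proves convergence in $\ell^q$.

\medskip\noindent\emph{Part (b).}
Here $\sum_{k^u\le i<k}1/g(i)\to c^{-1}\log(1/u)$. Fix $t>0$. If $e^{-ct}<u<1$, then \eqref{eq:lowQ} gives $Q_t(k)\ge k^{-\kappa u+o(1)}$. If $0<u<e^{-ct}$, use \eqref{eq:cher} with $\theta=(\log k)^2$. Since $\theta/g(i)\to0$ uniformly over $i\ge k^u$,
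\[
Q_t(k)\le\pr(D\ge k^u)+\exp\big\{-(\log k)^2\big(c^{-1}\log(1/u)-t+o(1)\big)\big\}=k^{-\kappa u+o(1)}.
\]
So $Q_t(k)=k^{-\kappa e^{-ct}+o(1)}$. This identifies $t_*$ and, by \eqref{eq:sand}, the tail of $D_*$. For any $t\in(0,t_*)$, the choice $\gamma=1/(1+B(t))$ gives $a=t$ and $\chi=0$.

\medskip\noindent\emph{Part (c).}
Now $\sum_{k^u\le i<k}1/g(i)\to0$ for every $u\in(0,1)$. Taking $u=1/\kappa$ and $j=\lceil k^u\rceil$ in \eqref{eq:lowQ} shows that $\sum_kQ_t(k)=\infty$ for all $t>0$. Hence $a=t_*=0$. \qed

\section{Analysis of the condensate}\label{sec:cond}

This section proves Theorem \ref{thm:cond}. Write
\[
d'_v=d_v(n),\qquad d_*=\max_vd_v,\qquad \Lambda=\log n,\qquad \Psi(k)=\sum_{i<k}\frac1{g(i)}.
\]
By \eqref{eq:zeta}, $d_*=n^u$ with $u\to1/\kappa$ a.s. The \emph{gains} $d'_v-d_v$ add up to $n-\tau$. Fix a small $\eps\in(0,1/(2\kappa))$. Call $v\le n$ \emph{large} if $d_v\ge n^\eps$, and \emph{small} otherwise.

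\subsection{Large degrees follow a deterministic flow}
Uniformly over integers $n^x,n^y\ge n^\eps$,
\begin{equation}\label{eq:psi}
\Psi(n^y)-\Psi(n^x)=(1+o(1))\,c^{-1}\Lambda^{1-b}\int_x^ys^{-b}\,ds .
\end{equation}
We have $\sum_{i\ge n^\eps}g(i)^{-2}\le Cn^{-\eps}$. For each integer $r\ge1$, the inequalities of Doob and Marcinkiewicz--Zygmund therefore give
\[
\E\sup_{k\ge j\ge n^\eps}|H_{j,k}-\Psi(k)+\Psi(j)|^{2r}\le C_rn^{-\eps r}.
\]
Taking $r>2/\eps$ and using a union bound, we find that whp
\begin{equation}\label{eq:conc}
|H^v_{j,k}-\Psi(k)+\Psi(j)|\le n^{-\eps/4}\qquad\text{for all }v\le n\text{ and }k\ge j\ge n^\eps .
\end{equation}
A large vertex $v$ satisfies $H^v_{d_v,d'_v}\le\Upsilon_n<H^v_{d_v,d'_v+1}$, so $\Psi(d'_v)-\Psi(d_v)=\Upsilon_n+O(n^{-\eps/4})$. Applied to a vertex of degree $d_*$, this gives $\Upsilon_n\le C_0\Lambda^{1-b}$ whp, with $C_0$ independent of $\eps$. It also shows that whp, for all large $v$ and $w$,
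\begin{equation}\label{eq:pair}
\Psi(d'_w)-\Psi(d'_v)=\Psi(d_w)-\Psi(d_v)+O(n^{-\eps/4}).
\end{equation}

\subsection{The first vertices take almost all new edges}
We claim that for every $\eta>0$,
\begin{equation}\label{eq:tight}
\lim_{V\to\infty}\limsup_{n\to\infty}\pr\Big(\sum_{v>V}(d'_v-d_v)>\eta n\Big)=0 .
\end{equation}

\noindent\emph{Small vertices.}
By \eqref{eq:psi} and \eqref{eq:conc}, passing from degree $\lceil n^\eps\rceil$ to degree $\lceil n^{2\eps}\rceil$ takes time at least $c_1\eps^{1-b}\Lambda^{1-b}$, with $c_1>0$ independent of $\eps$. For small $\eps$ this exceeds $C_0\Lambda^{1-b}$. So whp every small vertex has $d'_v\le n^{2\eps}$.

Let $\tilde g(i)=(i+2)\log(i+2)$, and mark with a tilde the objects built from $\tilde g$ and the same exponential variables. For $i\le n^{2\eps}$ and large $n$ we have $g(i)\le C_1(\eps\Lambda)^{b-1}\tilde g(i)$, with $C_1$ independent of $\eps$. Hence whp every small $v$ satisfies $d'_v\le\tilde\xi^v(t_\eps)$, where $t_\eps=C_0C_1\eps^{b-1}$.

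By Theorem \ref{thm:reg}(b), $\tilde t_*=\log\kappa>0$. For small $\eps$, Lemma \ref{lem:wlln} and the ordinary law of large numbers give
\[
\frac1n\sum_{v\le n}\big(\tilde\xi^v(t_\eps)-d_v\big)\probc\gamma\tilde\nu(t_\eps)+(1-\gamma)\tilde\mu(t_\eps).
\]
The limit vanishes as $\eps\downarrow0$. Fix $\eps$ so that it is less than $\eta/2$. Then whp the small vertices gain at most $\eta n/2$ in total.

\medskip\noindent\emph{Large vertices.}
For large $v$ write $d_v=d_*^{\,z}$ and $d'_v=n^y$, so that $y,z\in[\eps,1]$. Fix $\delta>0$ with $1+\delta<\kappa^{b-1}$. Apply \eqref{eq:pair} with $d_w=d_*$, and use $d'_w\le n$, \eqref{eq:psi} and $\int_{zu}^us^{-b}ds=u^{1-b}\int_z^1s^{-b}ds$. Whp, for all large $v$,
\[
\int_y^1s^{-b}ds\ge(1+\delta)\int_z^1s^{-b}ds-n^{-\eps/5},
\qquad\text{and so}\qquad
\int_y^zs^{-b}ds\ge\delta(1-z)-n^{-\eps/5}.
\]
The integrand lies in $[1,\eps^{-b}]$. Whether $y\le z$ or $y>z$, it follows that $z-y\ge\eps^b\delta(1-z)-n^{-\eps/5}$. Therefore
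\[
\frac{d'_v}n=n^{-(1-y)}\le2n^{-(1+\eps^b\delta)(1-z)}\le2\Big(\frac{d_v}{d_*}\Big)^q,\qquad q:=\kappa(1+\eps^b\delta/2)>\kappa .
\]
By \eqref{eq:zeta}, $\sum_{v>V}(d_v/d_*)^q\to\sum_{v>V}(\zeta_v/\max_w\zeta_w)^q$ a.s., and this limit vanishes as $V\to\infty$. This proves \eqref{eq:tight}.

\subsection{The shares}
Fix $\eta<(1-\gamma)/2$ and $V$, and work on the event that the sum in \eqref{eq:tight} is at most $\eta n$. Then $n^{-1}\sum_{v\le V}d'_v$ is within $\eta+o(1)$ of $1-\gamma$, and some $w\le V$ has $d'_w\ge(1-\gamma)n/(2V)$. All $v\le V$ are large whp. For them, \eqref{eq:pair}, \eqref{eq:psi} and \eqref{eq:zeta} give
\[
\Psi(d'_w)-\Psi(d'_v)=c^{-1}\Lambda^{-b}\big(\kappa^b\log(\zeta_w/\zeta_v)+o(1)\big).
\]
By \eqref{eq:psi} this forces $\log d'_v=(1+o(1))\Lambda$. The left side then equals $(1+o(1))c^{-1}\Lambda^{-b}\log(d'_w/d'_v)$. Thus $d'_v/d'_w=(\zeta_v/\zeta_w)^\vartheta+o(1)$.

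It follows that for $v\le V$ the ratio $d'_v/n$ is within $\eta+o(1)$ of $(1-\gamma)\zeta_v^\vartheta/\sum_{w\le V}\zeta_w^\vartheta$. For $v>V$ we have $d'_v/n\le\eta+d_*/n$. Since $\vartheta>\kappa$, the series $\sum_w\zeta_w^\vartheta$ converges. Let $V\to\infty$, using \eqref{eq:tight}, and then let $\eta\downarrow0$. \qed

\section{Consistency and optimality of the estimator}\label{sec:est}

Let $\cF_m=\sigma(\cT_1,\dots,\cT_m)$. If $h\in\{f,g\}$ is the rule in force at step $m$, put $S_m=\sum_kh(k)N_k(m)$ and $\pi_k(h)=h(k)/(h(0)+h(k))$. Write $z_m=\pr(X_m=0\mid\cF_m)$. From $\pr(X_m=k\mid\cF_m)=h(k)N_k(m)/S_m$ we obtain
\begin{equation}\label{eq:ident}
\E[U^k_m\mid\cF_m]=\pi_k(h)\,\E[W^k_m\mid\cF_m],\qquad z_m\frac{N_k(m)}m\le\E[W^k_m\mid\cF_m]\le1 .
\end{equation}
The first identity does not involve the total weight $S_m$, over which we have no control after the change.

We use the Azuma--Hoeffding inequality in the following form. If $Y_m$ is $\cF_{m+1}$-measurable, $|Y_m|\le2$, $\delta>0$, and $I$ is a deterministic interval of integers, then
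\begin{equation}\label{eq:azuma}
\pr\Big(\sum_{m\in I}Y_m\le0,\ \ \E[Y_m\mid\cF_m]\ge\delta\text{ for all }m\in I\Big)\le e^{-\delta^2|I|/8}.
\end{equation}
In this section $c$ and $C$ are positive constants depending only on $f$ and $g$.

\subsection{Degree counts before the change}
Fewer than half of the vertices of a tree have two or more children. So if the rule in force is $O(k)$,
\begin{equation}\label{eq:S}
N_0(m)+N_1(m)\ge m/2,\qquad cm\le S_m\le Cm .
\end{equation}

\begin{lem}\label{lem:pos}
Suppose that $f(k)=O(k)$ and that there is no change point. For each $k\ge0$ there is a constant $c_k>0$ such that a.s.\ $N_k(m)\ge c_km$ for all large $m$.
\end{lem}

\begin{proof}
We use induction on $k$. The conditional mean of $N_k(m+1)-N_k(m)$ is an inflow minus $f(k)N_k(m)/S_m$. The inflow is $1$ if $k=0$, and $f(k-1)N_{k-1}(m)/S_m$ otherwise. By induction and \eqref{eq:S}, it is at least a constant $2\delta>0$ from some random time $m_0$ on. By \eqref{eq:S} again, there is a constant $x\in(0,\delta)$ such that the conditional mean is at least $x$ whenever $m\ge m_0$ and $N_k(m)<xm$.

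The martingale part of $N_k$ has bounded increments, so its maximal absolute value up to time $m$ is $o(m)$ a.s. Let $s$ be the last time in $[m_0,m]$ with $N_k(s)\ge xs$, or $s=m_0$ if there is none. Then $N_k(m)\ge xs+x(m-s)-o(m)$. So $c_k=x/2$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}
Since $g$ is not a multiple of $f$, there is $k_0\ge1$ with $2\Delta:=|\pi_{k_0}(g)-\pi_{k_0}(f)|>0$. Let $\cG$ be the event that
\begin{enumerate}[\upshape (i)]
\item $N_0(m)\ge c_0m$ and $N_{k_0}(m)\ge c_{k_0}m$ for all $m\in[\omega/2,\tau]$;
\item $k_0$ is usable;
\item $|\hat\pi_k-\pi_k(f)|\le\omega^{-1/8}$ for all usable $k\le J$.
\end{enumerate}
By Lemma \ref{lem:pos}, (i) holds whp, uniformly in $\tau\in[\omega,n]$. Together with \eqref{eq:S}, it implies $z_m\ge z$ for $\omega/2\le m<\tau$, where $z>0$ is a constant. By \eqref{eq:ident}, $\E[W^{k_0}_m\mid\cF_m]\ge zc_{k_0}$ for these $m$, so Azuma's inequality gives (ii) whp.

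For $m<\omega$ the variables $U^k_m-\pi_k(f)W^k_m$ are bounded martingale differences. Outside an event of probability $2Je^{-c\omega^{1/4}}$, their sum is at most $\omega^{5/8}$ in absolute value for every $k\le J$. This gives (iii). Hence $\pr_\tau(\cG)\to1$ uniformly in $\tau\in[\omega,n]$.

Fix $r\ge0$. Below, $n$ is large enough in terms of $f$, $g$ and $r$, but not of $\tau$.

\medskip\noindent\emph{The estimator is not too early.}
Fix an integer $i_0\ge2/z$. Consider any of the scores \eqref{eq:score} with $i=i_0$. On $\cG$, for $\omega\le m<\tau$,
\[
\E[Y_m\mid\cF_m]\ge-\omega^{-1/8}+\frac z{2j}\ge\frac z{4j},
\]
because $j\le\log\omega$. If $s<\tau$ is a peak, then the $\min\{\lfloor\sqrt s\rfloor,\tau-s\}$ consecutive scores starting at $s$ have a nonpositive sum. For each $j$ there are at most $2j$ choices of $k$ and the sign. By \eqref{eq:azuma},
\begin{align*}
\pr_\tau\big(\cG,\ \sigma_{i_0,j}<\tau-r-j^3\text{ for some }j\le J\big)
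&\le\sum_{j\le J}2j\Big(\sum_{s\ge\omega}e^{-c\sqrt s/J^2}+\sum_{l>r+j^3}e^{-cl/j^2}\Big)\\
&\le o(1)+C\sum_{j\ge1}j^3e^{-cj-cr/j^2}.
\end{align*}
On the rest of $\cG$, taking $i=i_0$ in \eqref{eq:hat} gives $\hat\tau_n\ge\tau-r-i_0^3$.

\medskip\noindent\emph{The estimator is not too late.}
Let $\tau'=\min\{n,\lfloor\tau+3\sqrt\tau\rfloor\}$. A degree count changes by at most one per step. So on $\cG$ we have $N_{k_0}(m)/m\ge c_{k_0}/2$ for $\tau\le m\le\tau'$, whatever $g$ is.

Fix an integer $j_0\ge\max\{k_0,2/(\Delta c_{k_0})\}$. Consider the scores with $j=j_0$, $k=k_0$, and the sign opposite to that of $\pi_{k_0}(g)-\pi_{k_0}(f)$. By \eqref{eq:ident}, on $\cG$, for every $i\le J$ and $\tau\le m<\tau'$,
\[
\E[Y_m\mid\cF_m]\le z_m\Big(\frac1{j_0}-\frac{\Delta c_{k_0}}2\Big)-\frac1{ij_0}\le-\frac1{ij_0}.
\]
This bound holds however small $z_m$ may be.

For each $i$, let $s_i$ be a maximizer of $t\mapsto\sum_{\tau\le m<t}Y_m$ over $t\in[\tau,\tau']$. The maximum is nonnegative, so \eqref{eq:azuma} applied to $-Y_m$ gives
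\[
\pr_\tau\big(\cG,\ s_i>\tau+r+i^3\text{ for some }i\le J\big)\le\sum_{i\ge1}\sum_{l>r+i^3}e^{-cl/i^2}\le C\sum_{i\ge1}i^2e^{-ci-cr/i^2}.
\]
On the rest of $\cG$ we have $s_i\le\tau+r+J^3\le\tau+\sqrt\tau$, and hence $s_i+\sqrt{s_i}\le\tau+3\sqrt\tau$. So $s_i$ is a peak. Thus $\sigma_{i,j_0}\le\tau+r+i^3$ for every $i\le J$, and taking $j=j_0$ in \eqref{eq:hat} gives $\hat\tau_n\le\tau+r+j_0^3$.

Both series above tend to zero as $r\to\infty$, by dominated convergence. Since $i_0$ and $j_0$ depend only on $f$ and $g$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:low}}
Let $r\ge0$ be an integer and put $l=2r+1$. No value is within $r$ of both $s$ and $s+l$. Hence, summing over all possible histories $\mathbf t$,
\begin{equation}\label{eq:lecam}
\pr_s(|\tilde\tau_n-s|>r)+\pr_{s+l}(|\tilde\tau_n-s-l|>r)\ge\sum_{\mathbf t}\min\{\pr_s(\mathbf t),\pr_{s+l}(\mathbf t)\}.
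\end{equation}
The two laws have the same transition probabilities except at the steps $m\in[s,s+l)$.

\medskip\noindent\emph{Part (a).}
By \eqref{eq:S}, at least $m/2$ vertices have degree at most one, and each is chosen with probability at least $c/m$ under either rule. So at every step the two rules can be coupled to agree with probability at least $\eta:=c/2$. The right side of \eqref{eq:lecam} is then at least $\eta^l$.

\medskip\noindent\emph{Part (b).}
Replacing $f$ by $g$ can only raise the probability of choosing a given vertex of positive degree. So a history with $X_m\ne0$ for all $m\in[s,s+l)$ is at least as likely under $\pr_s$ as under $\pr_{s+l}$. Let $\bar z_m$ be the probability that $X_m=0$ in the process that always uses $f$. The right side of \eqref{eq:lecam} is then at least $1-\sum_{s\le m<s+l}\bar z_m$.

In the continuous time embedding of that process, the mean time to reach size $N$ is $\sum_{m<N}\E[1/S_m]$. This is at most the mean time the root alone needs to produce $N-1$ children. Therefore
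\[
\sum_{m<N}\frac{\bar z_m}m\le f(0)\sum_{m<N}\E\frac1{S_m}\le f(0)\sum_{i<N}\frac1{f(i)}=o(\log N).
\]
It follows that $N^{-1}\sum_{N\le m<2N}\bar z_m\to0$ along a sequence of powers of two. For these $N$ take $n=3N$. By averaging, there are intervals $[s,s+l]\subset[N,2N]$ with $\sum_{s\le m<s+l}\bar z_m\to0$. The right side of \eqref{eq:lecam} then tends to one, which proves (b). \qed

\end{document}
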